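\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sphere}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\sQ}{{\mathscr Q}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{{\rm\roman{enumi}}}

\title[The Density at the Nucleus]{Complete Asymptotics and Sharp Regularity
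of Electron Densities at the Nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The one-electron density of every atomic or molecular eigenfunction is shown
to have, at each nucleus, a complete asymptotic expansion in powers of $r$ and
$\log r$. The first logarithmic term is $\frac{2}{945}Z\,\Pi\,r^6\log r$,
where $\Pi$ is the pair density with both electrons at the nucleus. Hence the
spherically averaged density $\widetilde\rho$ is $C^{5,\alpha}$ up to $r=0$ for
all $\alpha<1$, and $\widetilde\rho^{\,(6)}(0)$ exists if and only if $\Pi=0$.
For the ground state of Helium it does not exist.
\end{abstract}

\maketitle

\section{Introduction and Results}

Consider $N\geq2$ electrons and $L\geq1$ nuclei of charges $Z_l>0$, fixed at
distinct points $R_l\in\R^3$. The Hamilton operator is
\begin{equation}\label{eq:H}
 H=-\Delta+V,\qquad
 V=-\sum_{j=1}^N\sum_{l=1}^L\frac{Z_l}{|x_j-R_l|}
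   +\sum_{1\leq j<k\leq N}\frac1{|x_j-x_k|},
\end{equation}
with $\Delta$ the Laplacian in $\R^{3N}$. We study the nucleus $R_1=0$ and
write $Z=Z_1$ and $r_0=\min_{l\geq2}|R_l|$. For an atom, $L=1$ and
$r_0=\infty$. Let $\psi$ be a real eigenfunction,
\begin{equation}\label{eq:eigen}
 H\psi=E\psi,\qquad \psi\in W^{2,2}(\R^{3N}).
\end{equation}
It is continuous, and no symmetry or decay is assumed. With
$x'=(x_2,\dots,x_N)$ and $x=r\omega$, $\omega\in\sphere^2$, the one-electron
density and its spherical average are
\begin{equation}\label{eq:rho}
 \rho(x)=\int_{\R^{3N-3}}\psi(x,x')^2\,dx',\qquad
 \widetilde\rho(r)=\int_{\sphere^2}\rho(r\omega)\,d\omega .
\end{equation}
We also need the pair density at the nucleus,
\begin{equation}\label{eq:Pi}
 \Pi=\sum_{j=2}^N\int_{\R^{3N-6}}\psi^2\big|_{x_1=x_j=0}\,
 \prod_{k\neq1,j}dx_k .
\end{equation}
For $N=2$ this means $\Pi=\psi(0,0)^2$. We shall see that $\Pi$ is finite.

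\begin{remark}\label{rem:history}
For exponentially decaying atomic eigenfunctions, M.~and T.~Hoffmann-Ostenhof
and S\o rensen \cite[Theorem 1.11]{HHS} proved that
$\widetilde\rho\in C^2([0,\infty))$. They asked whether $\widetilde\rho$ is
smooth on $[0,\infty)$ \cite[Remark 1.14 (iii)]{HHS}. The best result known to
us is $\widetilde\rho\in C^3([0,\infty))$, due to Fournais,
M.~Hoffmann-Ostenhof and S\o rensen \cite{third}, who list the existence of all
higher derivatives at $0$ as open. The density itself is real analytic away
from the nuclei \cite{smooth,analytic}. For atoms $e^{Z|x|}\rho\in C^{1,1}$,
and $\rho$ is $C^{2,\alpha}$ along each ray from the nucleus \cite{noniso}.
Fournais and S\o rensen \cite{FS} proved
$|\partial^\beta\rho|\leq C|x|^{1-|\beta|}$ near $0$ for $|\beta|\geq1$. They
asked whether $\rho=\rho^{(1)}+|x|\rho^{(2)}$ with analytic
$\rho^{(1)},\rho^{(2)}$, as is the case in Hartree-Fock theory, and for $\psi$
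at two-particle coalescence points \cite{KS}.
\end{remark}

We answer these three questions. The statements use the following notion.

\begin{defn}
A function on $\R^m\setminus\{0\}$ is \emph{log-homogeneous of degree $k$} if
it is a finite sum $\sum_{j\geq0}a_j(z/|z|)\,|z|^k(\log|z|)^j$. The $a_j$ are
its \emph{coefficients}.
\end{defn}

\begin{thm}\label{thm:full}
Let $\psi$ satisfy \eqref{eq:eigen}. There are log-homogeneous functions
$\rho_k$ of degree $k=0,1,2,\dots$, with coefficients in $C^\infty(\sphere^2)$,
such that for all $K\geq1$, all multiindices $\beta$, all $\epsilon>0$ and all
$r_1<r_0$,
\begin{equation}\label{eq:full}
 \Big|\partial^\beta\Big(\rho-\sum_{k<K}\rho_k\Big)(x)\Big|
 \leq C\,|x|^{K-\epsilon-|\beta|},\qquad 0<|x|\leq r_1 .
\end{equation}
\end{thm}

\begin{thm}\label{thm:log}
There are polynomials $P$ and $Q$ on $\R^3$, of degree at most $6$ and $5$
respectively, such that
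\begin{equation}\label{eq:log}
 \sum_{k\leq6}\rho_k(x)=P(x)+|x|\,Q(x)+\frac{2Z}{945}\,\Pi\,|x|^6\log|x| .
\end{equation}
\end{thm}

\begin{cor}\label{cor:sharp}
Let $\psi$ satisfy \eqref{eq:eigen}. Then:
\begin{enumerate}
\item $\widetilde\rho\in C^{5,\alpha}_\loc([0,r_0))$ for all $\alpha\in(0,1)$,
and there is a constant $c$ such that
\begin{equation}\label{eq:sixth}
 \widetilde\rho^{\,(6)}(r)=\frac{128\pi}{21}\,Z\,\Pi\,\log r+c+o(1)
 \quad\text{as } r\downarrow0 .
\end{equation}
\item If $\Pi=0$, then $\widetilde\rho\in C^{6,\alpha}_\loc([0,r_0))$ for all
$\alpha\in(0,1)$.
\item If $\Pi>0$, then $\widetilde\rho^{\,(5)}$ is not Lipschitz at $0$, and
$\widetilde\rho^{\,(6)}(0)$ does not exist. Moreover, $\rho$ cannot be written
near $0$ as $\rho^{(1)}+|x|\rho^{(2)}$ with $\rho^{(1)},\rho^{(2)}\in C^6$.
\end{enumerate}
The same holds for $r\mapsto4\pi\rho(r\omega)$, for each fixed
$\omega\in\sphere^2$.
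\end{cor}

\begin{remark}
The results extend to complex eigenfunctions with spin, and to the density
summed over all electrons. One adds the contributions of the real and imaginary
parts, the spin components and the electrons, both in $\rho$ and in $\Pi$. All
contributions to $\Pi$ are non-negative, so nothing cancels.
\end{remark}

Case (iii) occurs for the most important states.

\begin{prop}\label{prop:pos}
\begin{enumerate}
\item If $E=\inf\sigma(H)$ and $\psi\neq0$, then $\Pi>0$. This includes the
ground state of Helium.
\item For each $N\geq2$ there is a $Z_N$ such that $\Pi>0$ for every ground
state in $\bigwedge^NL^2(\R^3;\mathbb C^2)$ of an atom with $Z\geq Z_N$.
\end{enumerate}
\end{prop}

\begin{remark}
Logarithms in the Helium wavefunction go back to Fock \cite{Fock}; see also
Morgan \cite{Morgan}. The first of them has degree two, and was isolated for
all $N$ in \cite{sharp}. Integration over one electron raises degrees by three,
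so one might expect a term $r^5\log r$ in $\rho$. Theorem~\ref{thm:log} shows
that there is none. That the pair density at contact governs high-momentum
tails is well known for the electron gas \cite{Kimball,HBZ}.
\end{remark}

\begin{remark}
Several ideas below are borrowed. The explicit function $F$ with $\Delta F=V$
is central in \cite{HHS}. Differentiation parallel to the singularities of $V$
comes from \cite{smooth}, and its combination with rescaling from \cite{FS}.
Lemma~\ref{lem:poisson}~(b) is an estimate of Bers' type \cite{Bers}.
Proposition~\ref{prop:push} is modelled on Melrose's push-forward theorem
\cite{Melrose}. That theorem presupposes expansions of the integrand at all
collision planes, and we know of no such result for general $N$; the blow-up
analysis in \cite{AMN} gives weighted estimates. We therefore argue directly.
\end{remark}

\begin{remark}
Three points are not settled here.
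\begin{enumerate}
\item We do not prove $\Pi>0$ for fermionic ground states with $N\geq3$ and
$Z<Z_N$.
\item When $\Pi=0$, for instance for totally antisymmetric $\psi$, we do not
decide whether a logarithm occurs at some order $k\geq7$.
\item Nothing is claimed about convergence of $\sum_k\rho_k$.
\end{enumerate}
\end{remark}

\section{Proofs}

Constants $C$ may change from line to line. In any dimension, $\eta$ denotes a
smooth radial function which equals $1$ on the unit ball and vanishes outside
the ball of radius $2$. We write $\cP_k$ for the homogeneous polynomials of
degree $k$, with $\cP_k=\{0\}$ for $k<0$.

The proofs rest on three propositions. We state them here and prove them in
Sections~\ref{sec:systems} and~\ref{sec:integral}. They concern systems of
equations, because this class is stable under the operations we need.

Write points of $\R^n$ as $(x,x')$ with $x\in\R^3$. Let $\cA$ be a finite set
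of affine subspaces of codimension $3$, one of which is $X_*=\{x=0\}$. Let
$d_X$ be the distance to $X$. For $p\in\R^n$ put $\cA_p=\{X\in\cA:p\in X\}$,
and let $X_p$ be the intersection of the members of $\cA_p$ (or $\R^n$ if there
are none).

\begin{defn}
A \emph{Coulomb system} on an open set $\Omega\subset\R^n$ is an equation
\begin{equation}\label{eq:system}
 \Delta\Psi=M\Psi,\qquad M=M_0+\sum_{X\in\cA}\frac{M_X}{d_X},
\end{equation}
for $\Psi\in W^{1,2}_\loc(\Omega;\R^\nu)$, with smooth matrices $M_0,M_X$. A
family of solutions is \emph{bounded} if $\nu$ is fixed, the matrices are
bounded in $C^\infty(\Omega)$, and the $\Psi$ are bounded in
$L^2_\loc(\Omega)$.

Let $\sQ(\Omega)$ be the set of functions
$f=\sum_{|\gamma|\leq D}c_\gamma\Psi^\gamma$, where
$c_\gamma\in C^\infty(\Omega)$ and $\Psi$ solves a Coulomb system. A family in
$\sQ(\Omega)$ is \emph{bounded} if it can be written in this way with $D$
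fixed, the $c_\gamma$ bounded in $C^\infty(\Omega)$, and the $\Psi$ in a
bounded family.
\end{defn}

Direct sums of Coulomb systems are Coulomb systems. So $\sQ(\Omega)$ is an
algebra, and sums and products of bounded families are bounded. A subspace that
misses $\Omega$ can be absorbed into $M_0$.

\begin{defn}
Let $\sP$ be the space of $g\in C^\infty(\R^3\setminus\{0\})$ with bounded
support for which there are log-homogeneous $g_k$ of degree $k\geq0$, with
smooth coefficients, such that
\begin{equation}\label{eq:P}
 \Big|\partial^\beta\Big(g-\sum_{k<K}g_k\Big)\Big|
 \leq C_{K,\beta}|x|^{K-\frac12-|\beta|}
 \quad\text{for all } K\geq1,\ \beta,\ x\neq0 .
\end{equation}
A family in $\sP$ is \emph{bounded} if the supports and the $C_{K,\beta}$ are
uniformly bounded and, for each $k$, so are the number of logarithms in $g_k$
and the $C^\infty$-seminorms of its coefficients.

We write $g\in\sS$ if $g$ agrees near $0$ with an element of $\sP$ for which
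$g_k\in\cP_k+r\cP_{k-1}$ for all $k$. Here $r=|x|$.
\end{defn}

The $g_k$ are determined by $g$. Taking one more term shows that $\frac12$ in
\eqref{eq:P} may be replaced by any $\epsilon>0$ for bounded $x$.

If $Y\in\cP_l$ is harmonic, then $\Delta(r^iY)=i(i+2l+1)r^{i-2}Y$. Hence
\begin{equation}\label{eq:onto}
 \Delta(\cP_k+r\cP_{k-1})=\cP_{k-2}+r^{-1}\cP_{k-1}.
\end{equation}
A log-homogeneous harmonic function of degree $k\geq0$ is a polynomial. Since
$\Delta(r^6\log r)=42r^4\log r+13r^4$, comparing terms gives, for $g\in\sP$ and
$c\in\R$,
\begin{equation}\label{eq:crit}
 g-c\,r^6\log r\in\sS\iff \Delta g-42c\,r^4\log r\in r^{-1}\sS .
\end{equation}

We write $I[f](x)=\int f(x,x')\,dx'$.

\begin{prop}\label{prop:push}
Assume that
\begin{equation}\label{eq:T}
 (x,x')\mapsto x\ \text{ maps $X_p$ onto $\R^3$ for every }
 p\in\Omega\setminus X_* .
\end{equation}
Then $I$ maps bounded families in $\sQ(\Omega)$ with supports in a fixed
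compact subset of $\Omega$ to bounded families in $\sP$. If $\cA_p=\{X_*\}$ for
all $p\in X_*\cap\supp f$, then $I[f]\in\sS$.
\end{prop}

Next fix $p\in\Omega\cap X_*$. Choose orthonormal coordinates $x'=(y,t)$
centred at $p$ such that, with $z=(x,y)\in\R^m$, we have $X_p=\{z=0\}$. Choose
$\delta_0>0$ such that the closure of $U=\{|z|,|t|<6\delta_0\}$ lies in
$\Omega$ and meets only members of $\cA_p$. Put $U_0=\{|z|,|t|<3\}$. The
members of $\cA_p$ are now linear subspaces containing $X_p$. Therefore, if
\eqref{eq:T} holds, it also holds for $\cA_p$ on $U_0$.

We say that a function $g$ on $U$, or a family of such, has \emph{order
$\sigma$} if
\[
 g_{\delta,t_0}(z,t)=\delta^{-\sigma}g(\delta z,t_0+\delta t),\qquad
 0<\delta\leq\delta_0,\quad|t_0|\leq2\delta_0,
\]
form a bounded family in $\sQ(U_0)$, relative to $\cA_p$. Orders add under
multiplication.

\begin{prop}\label{prop:local}
Let $f$ run through a bounded family in $\sQ(\Omega)$. There are functions
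\[
 f_k(z,t)=\sum_ic_{k,i}(t)\,h_{k,i}(z),\qquad k\geq0,
\]
such that $f-\sum_{k<K}f_k$ has order $K-\frac12$ for each $K\geq1$. The sums
are finite, the $c_{k,i}$ are bounded in $C^\infty$, and the
$h_{k,i}\in\sQ(\R^m)$ are log-homogeneous of degree $k$ and the same for the
whole family. We have $f_0=f(0,t)$. If $m=3$, the $h_{k,i}$ lie in
$\cP_k+r\cP_{k-1}$.

For a solution of \eqref{eq:system} the terms satisfy
\begin{equation}\label{eq:rec}
 \Delta_z\Psi_k=\sum_{j<k}\Big(M_0^{(k-2-j)}
 +\sum_{X\in\cA_p}\frac{M_X^{(k-1-j)}}{d_X}\Big)\Psi_j-\Delta_t\Psi_{k-2}.
\end{equation}
Here the subspaces outside $\cA_p$ are absorbed into $M_0$, the superscript
$(i)$ denotes the Taylor term of degree $i$ in $z$, and terms with negative
index are zero.
\end{prop}

Suppose $g$ has order $\sigma$ and vanishes for $|t|\geq\delta_0$. Let
$\phi\in C_c^\infty(\{|z|<3\})$, and let $\theta\in C_c^\infty(\{|t|<1\})$ have
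integral $1$. A change of variables gives
\begin{equation}\label{eq:scale}
\begin{split}
 I[\phi(z/\delta)g](x)&=\delta^{\sigma+m-3}\,G_\delta(x/\delta),\\
 G_\delta&=\int_{|t_0|\leq2\delta_0}I[\phi\,\theta\,g_{\delta,t_0}]\,dt_0 .
\end{split}
\end{equation}
If there is no variable $t$, then $\theta$ and the integral are omitted.

For the third proposition let $(x,y)\in\R^6$, and put
\[
 r=|x|,\quad s=|y|,\quad u=|x-y|,\quad \Xi=(\nabla r+\nabla s)\cdot\nabla u,
\]
with gradients in $\R^6$.

\begin{prop}\label{prop:J}
Let $\Delta\Phi=\Xi$ in $\R^6$, and let $\eta_0\in C_c^\infty(\R^3)$ be radial
and equal to $1$ near $0$. Then
\[
 \cJ(x)=\int\eta_0(x-y)\frac{\Phi}{u}\,dy
 +\frac14\Delta_x\int\eta_0(x-y)\,u\,\Phi\,dy
\]
satisfies $\cJ-\frac8{45}r^4\log r\in r^{-1}\sS$.
\end{prop}

\begin{center}Proof of Theorem~\ref{thm:full}.\end{center}

Let $\cA$ consist of the subspaces $\{x_j=R_l\}$ and $\{x_j=x_k\}$ of
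$\R^{3N}$, and let $x=x_1$. Then \eqref{eq:eigen} is a Coulomb system.
Condition \eqref{eq:T} holds on $\{|x|<r_0\}$: if $0<|x_1|<r_0$ at $p$, we can
translate $x_1$, together with all electrons at the same position, without
leaving $X_p$.

Fix $r_1<r_2<r_0$, and $\zeta\in C_c^\infty(\{|x|<r_2\})$ equal to $1$ for
$|x|\leq r_1$. Let $\chi_\mu(x')=\chi_0(x'-\mu)$, $\mu\in\mathbb Z^{3N-3}$, be a
smooth partition of unity, with $\supp\chi_0\subset B(0,R)$. Put
$\Omega_\mu=\{|x|<r_2\}\times B(\mu,R)$ and
$n_\mu=\|\psi\|_{L^2(\Omega_\mu)}$. Then $\sum_\mu n_\mu^2<\infty$.

Translate $\Omega_\mu$ to $\Omega_0$. Since $\mu$ runs through a lattice, only
finitely many sets of translated subspaces meeting $\Omega_0$ can occur. For
the subspaces that miss $\Omega_0$, the functions $1/d_X$ are bounded in
$C^\infty(\Omega_0)$. Thus the translates of $\psi/n_\mu$, for $n_\mu\neq0$,
form finitely many bounded families.

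By Proposition~\ref{prop:push}, the functions
$n_\mu^{-2}I[\zeta\chi_\mu\psi^2]$ are bounded in $\sP$. So their sum with
weights $n_\mu^2$, which is $\zeta\rho$, lies in $\sP$, and its expansion is
the sum of the expansions. This proves \eqref{eq:full}. By Lemma~\ref{lem:reg}
below, $\psi^2\leq Cn_\mu^2$ on $\supp(\zeta\chi_\mu)$, so $\Pi<\infty$. \qed

\begin{center}Proof of Theorem~\ref{thm:log}.\end{center}

Let $\cG=\sum_{k\leq6}(\cP_k+r\cP_{k-1})$. This space is finite-dimensional, so
it is closed under limits. Let $T[f]$ be the sum of the terms of degree at most
$6$ in the expansion of $I[f]$ at $x=0$. Only small $x$ matter here, so we omit
cut-offs in $x$. For $\chi\in C_c^\infty(\R^{3N-3})$ let $\Pi[\chi]$ be
\eqref{eq:Pi} with $\chi\psi^2$ in place of $\psi^2$. By the preceding proof it
suffices to show that
\begin{equation}\label{eq:claim}
 T[\chi\psi^2]-\frac{2Z}{945}\,\Pi[\chi]\,r^6\log r\in\cG .
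\end{equation}

We use induction on the largest value of $\#\cA_{(0,x')}$ for
$x'\in\supp\chi$. If it is $1$, then $\Pi[\chi]=0$, and \eqref{eq:claim}
follows from the last part of Proposition~\ref{prop:push}.

For the inductive step, a partition of unity lets us assume that $\chi$ is
supported in $\{|y|,|t|<\delta_0\}$, in the coordinates belonging to a point
$p\in X_*$. The number $m$ is a multiple of $3$, and we may assume $m\geq6$.

If $g$ has order $\sigma$ and vanishes for $|t|\geq\delta_0$, then
\begin{equation}\label{eq:remove}
 \lim_{\delta\to0}T[\eta(y/\delta)g]=0\qquad\text{provided }\sigma+m-3>6 .
\end{equation}
To see this, use \eqref{eq:scale} with $\phi=\eta(x)\eta(y)$. By
Proposition~\ref{prop:push} the $G_\delta$ are bounded in $\sP$. So the term of
degree $k$ has coefficients $O(\delta^{\sigma+m-3-k}|\log\delta|^J)$ for some
$J$.

\medskip
\emph{The case $m\geq9$.} Put $\chi^\delta=\eta(y/\delta)\chi$. On the support
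of $\chi-\chi^\delta$ we have $y\neq0$, so \eqref{eq:claim} holds for
$\chi-\chi^\delta$ by induction. Write $\psi^2=\psi(0,t)^2+g$, where $g$ has
order $\frac12$. The first term contributes a constant to
$T[\chi^\delta\psi^2]$. The contribution of the second tends to $0$ by
\eqref{eq:remove}. Also $\Pi[\chi^\delta]\to0$, because $\{y=0\}$ has
codimension at least $6$ in $\R^{3N-3}$ and is therefore a null set in each
$\{x_j=0\}$. Letting $\delta\to0$ gives \eqref{eq:claim}.

\medskip
\emph{The case $m=6$.} Apart from $x_1=0$, there is one independent coincidence
at $p$. It is $x_j=0$, or $x_j=R_l$ with $l\geq2$, or $x_j=x_k$ away from the
nuclei. Take $y=x_j$, $y=x_j-R_l$, or $y=(x_j-x_k)/\sqrt2$, respectively. Up to
a smooth function, $V$ equals
\[
 V_p=-\frac Zr+\frac bs+\frac\lambda u ,
\]
with $(b,\lambda)=(-Z,1)$ in the first case, and $\lambda=0$ in the other two.
With $a(t)=\psi(0,t)$ we have $\Pi[\chi]=\lambda\int\chi(0,t)a(t)^2\,dt$.

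Put $\eta_0(y)=\eta(y/\delta_0)$ and $\langle f\rangle=\int\eta_0f\,dy$. By
Proposition~\ref{prop:local}, $\chi\psi^2=\eta_0(f+g)$, where $f$ is the sum of
the terms of degree at most $3$, and $g$ has order $\frac72$. By
\eqref{eq:remove} and the last part of Proposition~\ref{prop:push},
\[
 T[\eta_0g]=\lim_{\delta\to0}T[(\eta_0-\eta(y/\delta))g]\in\cG .
\]
The functions $f(\cdot,t)$ lie in a fixed finite-dimensional space. So by
\eqref{eq:crit}, and since $42\cdot\frac2{945}=\frac4{45}$, it remains to prove
for each fixed $t$ that
\begin{equation}\label{eq:goal}
 \Delta\langle f\rangle\equiv\frac{4Z}{45}\,\lambda\,\chi(0,t)\,a^2\,r^4\log r .
\end{equation}
Here and below, $\equiv$ means equality modulo $r^{-1}\sS$.

Let $\cE$ be the algebra of polynomials in $x,y,r,s,u$, and let
$\cE'=(rsu)^{-1}\cE$. Then
\begin{equation}\label{eq:elem}
 \langle\cE\rangle\subset\sS,\qquad\langle\cE'\rangle\subset r^{-1}\sS .
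\end{equation}
Indeed, $r^2,s^2,u^2$ are polynomials, so it suffices to show that
$\langle s^iu^jP(y)\rangle\in\sS$ for $i,j\in\{-1,0\}$ and polynomials $P$. For
$j=0$ this function is constant. For $j=-1$ it is bounded, and its Laplacian
near $0$ is $-4\pi r^iP(x)$. By \eqref{eq:onto} it is then a polynomial in $x$
and $r$ plus a harmonic function.

Let $\Phi$ be a log-homogeneous solution of degree $2$ of $\Delta\Phi=\Xi$; it
exists by Lemma~\ref{lem:poisson}~(a). We have $\Delta r=2/r$, $\Delta s=2/s$,
$\Delta u=4/u$ and
\[
 \Delta\Big(\Phi-\frac12(r+s)u\Big)=-\frac ur-\frac us-\frac{2(r+s)}u .
\]
So $(\Phi-\frac12(r+s)u,r,s,u,1)$ solves a Coulomb system, and
$\Phi\in\sQ(\R^6)$. Note that $\Xi\in\cE'$.

We now solve \eqref{eq:rec}. Put $F=-\frac Z2r+\frac b2s+\frac\lambda4u$, so
that $\Delta F=V_p$. Then $\psi_0=a$ and $\psi_1=aF+\ell$ with $\ell$ linear in
$z$. Further, $\Delta\psi_2-V_p\psi_1$ is constant in $z$. We have
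$V_p\ell\in\Delta\cE$, since $\Delta(d_X\ell)$ equals $2\ell/d_X$ if $\ell$
depends only on the variables along $X$, and $4\ell/d_X$ if it depends only on
those normal to $X$. Also
\[
 V_pF=\tfrac12\Delta(F^2)-|\nabla F|^2,\qquad
 |\nabla F|^2=\text{const}-\tfrac14\lambda Z\,\Xi .
\]
It follows that
\begin{equation}\label{eq:psi23}
 \psi_2\in\tfrac14\lambda Za\,\Phi+\cE,\qquad
 \Delta\psi_3\in\tfrac14\lambda Za\,V_p\Phi+\cE' .
\end{equation}
Multiplying out, we find an affine function $\ell'$ of $z$ with
\begin{equation}\label{eq:f}
 f\in\chi(0,t)\Big(2a\psi_3+\tfrac12\lambda Za^2F\Phi\Big)+\ell'\Phi+\cE .
\end{equation}

For $v\in\{\Phi,\psi_3\}$ and $w\in\{1,y_1,y_2,y_3,s\}$, integration by parts
in $y$ gives
\begin{equation}\label{eq:green}
 \Delta\langle wv\rangle\equiv\langle w\Delta v\rangle-\langle v\Delta_yw\rangle .
\end{equation}
The omitted terms contain derivatives of $\eta_0$. They are supported in
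$y\neq0$, so they lie in $\sS$ by Proposition~\ref{prop:push}, applied in
$\R^6$.

By \eqref{eq:green}, \eqref{eq:elem} and \eqref{eq:crit}, $\langle\Phi\rangle$
and $\langle y_i\Phi\rangle$ lie in $\sS$. Hence so do
$\langle\ell'\Phi\rangle$ and $\langle r\Phi\rangle$, and
$\langle\Phi/r\rangle\equiv0$. If $\lambda=0$, then
$\Delta\langle\psi_3\rangle\equiv0$, and \eqref{eq:goal} follows. If
$\lambda=1$, then \eqref{eq:psi23} and \eqref{eq:green} give
\begin{align*}
 \Delta\langle\psi_3\rangle&\equiv
 \tfrac14Za\big(-Z\langle\Phi/s\rangle+\langle\Phi/u\rangle\big),\\
 \Delta\langle F\Phi\rangle&\equiv
 Z\langle\Phi/s\rangle+\tfrac14\Delta\langle u\Phi\rangle .
\end{align*}
The terms $\langle\Phi/s\rangle$ cancel in \eqref{eq:f}, and we obtain
\[
 \Delta\langle f\rangle\equiv\tfrac12Z\chi(0,t)a^2
 \big(\langle\Phi/u\rangle+\tfrac14\Delta\langle u\Phi\rangle\big).
\]
For small $x$ the function $\eta_0(y)-\eta_0(x-y)$ is supported away from
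$y=0$. So, by Proposition~\ref{prop:push}, the last bracket equals $\cJ$ modulo
$r^{-1}\sS$. Proposition~\ref{prop:J} now gives \eqref{eq:goal}. \qed

\begin{center}Proof of Corollary~\ref{cor:sharp}.\end{center}

By Theorems~\ref{thm:full} and~\ref{thm:log}, $\widetilde\rho$ is the sum of a
polynomial in $r$, the term $\frac{8\pi}{945}Z\Pi r^6\log r$, and a remainder
whose $j$-th derivative is $O(r^{7-\epsilon-j})$ for all $j$ and $\epsilon>0$.
This remainder is $C^{6,\alpha}$ for all $\alpha<1$. Since
$6!\cdot\frac{8}{945}=\frac{128}{21}$, parts (i) and (ii) follow. If $\Pi>0$,
then \eqref{eq:sixth} shows that the difference quotient of
$\widetilde\rho^{\,(5)}$ at $0$ tends to $-\infty$. A representation as in (iii)
would make $\widetilde\rho$ a $C^6$-function up to $0$. The argument for fixed
$\omega$ is the same. \qed

\begin{center}Proof of Proposition~\ref{prop:pos}.\end{center}

(i) Up to a sign, the ground state is non-negative. By Harnack's inequality for
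Kato-class potentials \cite[Section C.1]{Simon}, it is strictly positive
everywhere.

(ii) Suppose there are normalised ground states with $\Pi=0$ for a sequence
$Z\to\infty$. After scaling they are ground states of
$H_0+Z^{-1}\sum_{j<k}|x_j-x_k|^{-1}$, where $H_0=\sum_j(-\Delta_j-|x_j|^{-1})$.
On the antisymmetric space, the lowest eigenvalue of $H_0$ is isolated and of
finite multiplicity, and the perturbation is $H_0$-bounded. So a subsequence
converges in $L^2$ to a normalised ground state $\psi_\infty$ of $H_0$. By
Lemma~\ref{lem:reg} the convergence is locally uniform. Hence
$\psi_\infty(0\!\uparrow,0\!\downarrow,\cdot)=0$.

On the other hand,
$\psi_\infty=\varphi_\uparrow\wedge\varphi_\downarrow\wedge\Theta$. Here
$\varphi$ is the ground state of Hydrogen, and $\Theta\neq0$ is a finite
combination of Slater determinants of excited orbitals. Project
$\psi_\infty(0\!\uparrow,0\!\downarrow,\cdot)$ onto the orthogonal complement of
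$\varphi_\uparrow,\varphi_\downarrow$ in each remaining variable. The result is
a non-zero multiple of $\varphi(0)^2\Theta$, a contradiction. \qed

\section{Expansions for Coulomb systems}\label{sec:systems}

This section contains the proofs of Propositions~\ref{prop:local}
and~\ref{prop:push}, in that order. We begin with two lemmas.

\begin{lemma}\label{lem:reg}
A bounded family of solutions of \eqref{eq:system} is bounded in
$C^{0,1/2}_\loc(\Omega)$. If the vector $v$ is parallel to every $X\in\cA$ that
meets $\Omega$, then the pairs $(\Psi,v\cdot\nabla\Psi)$ also form a bounded
family of solutions.
\end{lemma}

\begin{proof}
We have $2/d_X=\operatorname{div}\nabla d_X$ and $|\nabla d_X|=1$. So
\eqref{eq:system} can be written as
\[
 \Delta\Psi=\operatorname{div}(b_1\Psi)+b_2\cdot\nabla\Psi+b_3\Psi,
\]
with $b_1,b_2,b_3$ bounded in $L^\infty_\loc$. Caccioppoli's inequality bounds
$\Psi$ in $W^{1,2}_\loc$. If $\Psi$ is bounded in $W^{1,q}_\loc$, then Sobolev's
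inequality bounds the right side in $W^{-1,q'}_\loc$ for all finite $q'$ with
$1/q'\geq1/q-1/n$. The interior estimate for $\Delta$ then bounds $\Psi$ in
$W^{1,q'}_\loc$. After finitely many steps we reach $W^{1,2n}_\loc$, which
embeds into $C^{0,1/2}_\loc$.

Let $D_h$ be the difference quotient in the direction $v$. Then
$\Delta D_h\Psi=M(\cdot+hv)D_h\Psi+(D_hM)\Psi$, and the singular $d_X$ are
invariant under this translation. So the pairs $(\Psi,D_h\Psi)$ form a bounded
family on each relatively compact open subset. They are therefore bounded in
$W^{1,2}_\loc$, and we can let $h\to0$.
\end{proof}

From now on $p\in X_*$ is fixed. We regard the members of $\cA_p$ as subspaces
of $\R^m$ and put $D(z)=\sum_{X\in\cA_p}1/d_X(z)$. Then $D\geq1/|z|$ and
$D\in L^2(\sphere^{m-1})$.

\begin{lemma}\label{lem:poisson}
{\rm(a)} Let $k\geq1$, and let $\phi$ be log-homogeneous of degree $k-2$ with
coefficients in $L^2(\sphere^{m-1})$. Then $\Delta e=\phi$ has a solution
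$e\in W^{1,2}_\loc(\R^m)$ that is log-homogeneous of degree $k$. It is unique up
to a harmonic polynomial in $\cP_k$.

{\rm(b)} Let $\sigma>0$ not be an integer. Suppose that $|v|\leq1$ and
$|\Delta v|\leq|z|^{\sigma-1}D$ in a ball centred at $0$. Then there is a unique
harmonic polynomial $P$ of degree less than $\sigma$ with
$|v-P|\leq C|z|^\sigma$ in that ball. The constant $C$ and the coefficients of
$P$ are bounded independently of $v$.
\end{lemma}

\begin{proof}
(a) Let $a_j$ and $b_j$ be the coefficients of $e$ and $\phi$, and let
$\mathcal L=\Delta_{\sphere^{m-1}}+k(k+m-2)$. The equation reads
\[
 \mathcal La_j+(j+1)(2k+m-2)a_{j+1}+(j+1)(j+2)a_{j+2}=b_j .
\]
Solve it downwards in $j$: for $a_j$ on $(\ker\mathcal L)^\perp$, and for
$a_{j+1}$ on $\ker\mathcal L$. The origin is a removable singularity, since
$k\geq1$ and $m\geq3$. Uniqueness follows from Liouville's theorem.

(b) We may take the unit ball. First,
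\[
 \sup_z\int_{|z'|<1}|z-z'|^{2-m}D(z')\,dz'<\infty .
\]
Indeed, integrating along $X$ reduces this to the boundedness of
$\int_{|w'|<1}|w-w'|^{-1}|w'|^{-1}dw'$ for $w\in\R^3$.

Let $v_i$, $i\geq0$, be the Newton potential of the restriction of $\Delta v$ to
$2^{-i-1}<|z|<2^{-i}$. By scaling, $|v_i|\leq C2^{-i\sigma}$. Also $v_i$ is
harmonic for $|z|<2^{-i-1}$. Let $P_i$ be its Taylor polynomial at $0$ of degree
$l=\lfloor\sigma\rfloor$. It is harmonic, and
\[
 |v_i-P_i|\leq C2^{-i\sigma}\min\{(2^i|z|)^l,(2^i|z|)^{l+1}\}.
\]
Since $l<\sigma<l+1$, the sum $\sum_i(v_i-P_i)$ is $O(|z|^\sigma)$. It differs
from $v$ by a bounded harmonic function. Take for $P$ the Taylor polynomial of
degree $l$ of that function.
\end{proof}

\begin{center}Proof of Proposition~\ref{prop:local}.\end{center}

Put $\cH_0=\R$. For $k\geq1$ define recursively
\[
 \cF_k=\sum_{j<k}\Big(\cP_{k-2-j}+\sum_{X\in\cA_p}d_X^{-1}\cP_{k-1-j}\Big)\cH_j,
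\]
and let $\cH_k$ be the space of log-homogeneous $e\in W^{1,2}_\loc(\R^m)$ of
degree $k$ with $\Delta e\in\cF_k$. The following facts hold by induction on
$k$. By Lemma~\ref{lem:poisson}~(a), $\Delta:\cH_k\to\cF_k$ is onto and
$\dim\cH_k<\infty$. A basis of $\bigoplus_{j\leq k}\cH_j$ solves a Coulomb
system with polynomial coefficients, and so is continuous by
Lemma~\ref{lem:reg}. The space $\cH_k$ is invariant under dilations. If $m=3$,
then $\cH_k\subset\cP_k+r\cP_{k-1}$ by \eqref{eq:onto}.

Let $\Psi$ run through a bounded family of solutions. All bounds below are
uniform in the family. We construct $\Psi_k(\cdot,t)\in\cH_k^\nu$, smooth in $t$
and satisfying \eqref{eq:rec}, such that
$\Psi_{\geq K}=\Psi-\sum_{k<K}\Psi_k$ obeys
\begin{equation}\label{eq:remainder}
 |\partial_t^\gamma\Psi_{\geq K}|\leq C_{K,\gamma}|z|^{K-\frac12}
 \quad\text{on }U,\ \text{for all }\gamma .
\end{equation}
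For $K=1$ take $\Psi_0=\Psi(0,t)$ and apply Lemma~\ref{lem:reg} repeatedly.

Suppose $\Psi_0,\dots,\Psi_{K-1}$ have been found. Let $\phi_K$ be the right
side of \eqref{eq:rec} for $k=K$. Then $\phi_K(\cdot,t)\in\cF_K^\nu$. Insert the
expansion into $\Delta_z\Psi=M\Psi-\Delta_t\Psi$, and expand $M_0,M_X$ by
Taylor's formula. This gives
\[
 |\partial_t^\gamma(\Delta_z\Psi_{\geq K}-\phi_K)|\leq C|z|^{K-\frac12}D .
\]
Using a fixed linear right inverse of $\Delta$, choose $e_K(\cdot,t)\in\cH_K^\nu$
with $\Delta_ze_K=\phi_K$. Apply Lemma~\ref{lem:poisson}~(b), with
$\sigma=K+\frac12$, to $v=\Psi_{\geq K}-e_K$ and to its $t$-derivatives. The map
$v\mapsto P$ is linear and bounded, so it commutes with $\partial_t$. Since
$v=O(|z|^{K-1/2})$, the polynomial $P$ is homogeneous of degree $K$. Then
$\Psi_K=e_K+P$ gives \eqref{eq:remainder} for $K+1$.

Next we show that $\Psi_{\geq K}$ has order $K-\epsilon$ for every $\epsilon>0$.
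By \eqref{eq:remainder} for $K+1$, we have $|\Psi_{\geq K}|\leq
C|z|^{K-\epsilon}$. Let $e$ run through bases of $\cH_0,\dots,\cH_{K-1}$. By
\eqref{eq:rec},
\begin{equation}\label{eq:remeq}
 \Delta\Psi_{\geq K}=M\Psi_{\geq K}
 +\sum_e\Big(c_{e,0}+\sum_{X\in\cA_p}\frac{c_{e,X}}{d_X}\Big)e .
\end{equation}
The coefficients are smooth: they consist of Taylor remainders of $M_0,M_X$
times functions of $t$, and of the coefficients of $\Delta_t\Psi_{K-2}$ and
$\Delta_t\Psi_{K-1}$. For $e\in\cH_k$, they vanish at $z=0$ to order at least
$K-2-k$ in the case of $c_{e,0}$, and $K-1-k$ in the case of $c_{e,X}$. Moreover,
$e(\delta z)$ is a combination of the basis of $\cH_k$ with coefficients
$O(\delta^{k-\epsilon})$.

Now substitute $(\delta z,t_0+\delta t)$ in \eqref{eq:remeq} and multiply by
$\delta^{2+\epsilon-K}$. All coefficients stay bounded in $C^\infty(U_0)$. So
$\delta^{\epsilon-K}\Psi_{\geq K}(\delta z,t_0+\delta t)$, together with the
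functions $e$, forms a bounded family of solutions on $U_0$. This is the
assertion. Also, $\Psi_k$ has order $k-\epsilon$.

Finally, let $f=\sum c_\gamma\Psi^\gamma$. Expand each $c_\gamma$ in $z$ by
Taylor's formula, multiply out, and let $f_k$ collect the terms of degree $k$.
Since orders add, what remains after the terms with $k<K$ has order
$K-\frac12$. \qed

\begin{center}Proof of Proposition~\ref{prop:push}.\end{center}

We use induction on the largest value of $\#\cA_p$ for $p\in\Omega\cap X_*$,
taken to be $0$ if this set is empty. The induction runs over all $\cA$ and
$\Omega$ satisfying \eqref{eq:T}. By a partition of unity we may assume that the
functions $f$ are supported in a small neighbourhood of one point $p$.

Suppose first that $p\notin X_*$. By \eqref{eq:T} there are vectors
$v_1,v_2,v_3$ parallel to $X_p$ whose $x$-components are the standard basis of
$\R^3$. Then $\partial_{x_i}I[f]=I[v_i\cdot\nabla f]$. By Lemma~\ref{lem:reg},
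all derivatives of $I[f]$ are uniformly bounded. As $I[f]$ vanishes near $0$,
the claim follows, with all terms of the expansion equal to zero. This also
starts the induction.

Now let $p\in X_*$. After a dilation we may assume that $\delta_0=1$ and that $f$
is supported in $\{|z|,|t|<1\}$. Fix $K$. By Proposition~\ref{prop:local},
\[
 f=\eta(z)\Big(\sum_{k\leq K}f_k+g\Big),
\]
where $g$ has order $K+\frac12$, and $f_k$ and $g$ vanish for $|t|\geq1$. Put
$\vartheta=-z\cdot\nabla\eta$. It is supported in $1\leq|z|\leq2$, and
\begin{equation}\label{eq:dyadic}
 \eta(z)=\int_0^1\vartheta(z/\delta)\,\frac{d\delta}\delta\qquad(z\neq0).
\end{equation}
A point with $z\neq0$ does not lie in all members of $\cA_p$. So the induction
hypothesis applies to $\cA_p$ on $U_0\cap\{|z|>\frac12\}$.

\emph{The remainder.} By \eqref{eq:dyadic} and \eqref{eq:scale},
\[
 I[\eta g](x)=\int_0^1\delta^{K+\frac12+m-3}\,G_\delta(x/\delta)\,
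 \frac{d\delta}\delta ,
\]
and by induction the $G_\delta$ are bounded in $\sP$. Insert \eqref{eq:P} for
$G_\delta$. The terms of degree $k<K$ give convergent integrals, which are
log-homogeneous of degree $k$. The $\beta$-th derivative of the error is at most
$C|x|^{K-1/2-|\beta|}\int_0^1\delta^{m-3}d\delta$.

\emph{The terms $f_k$.} After integration in $t$ it suffices to show that
$\int\eta h\,dy\in\sP$ for a fixed log-homogeneous $h\in\sQ(\R^m)$ of degree
$k$. Write $h(\delta z)=\delta^k\sum_j(\log\delta)^jh_j(z)$. The $h_j$ are
linear combinations of dilates of $h$, so they lie in $\sQ(\R^m)$. By induction,
$G_j=\int\vartheta h_j\,dy\in\sP$. With $\mu=k+m-3$ and $\tau=r/\delta$,
\eqref{eq:dyadic} gives
\[
 \int\eta h\,dy=\sum_jr^\mu\int_r^\infty
 \tau^{-\mu}(\log r-\log\tau)^j\,G_j(\tau\omega)\,\frac{d\tau}\tau .
\]
Let $r<1$. The integral over $\tau>1$ contributes a log-homogeneous function of
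degree $\mu$. On $(r,1)$ insert \eqref{eq:P} for $G_j$, with any $K'>\mu+1$
terms. A term of degree $l$ integrates explicitly to log-homogeneous functions
of degrees $l$ and $\mu$. For the error write $\int_r^1=\int_0^1-\int_0^r$. The
first part gives a log-homogeneous function of degree $\mu$, and the second is
$O(r^{K'-1/2})$. The operator $r\partial_r$ and the angular derivatives pass
onto $G_j$, so derivatives are estimated in the same way. Hence
$\int\eta h\,dy\in\sP$.

Together these prove \eqref{eq:P} for $I[f]$, uniformly in the family. By
uniqueness, the terms do not depend on $K$. So the $I[f]$ are bounded in $\sP$.

If $\cA_p=\{X_*\}$, then $m=3$ and $z=x$. In this case $g=O(|x|^{K+1/2})$, and
the terms of $I[f]$ are $\int f_k\,dt\in\cP_k+r\cP_{k-1}$. Thus $I[f]\in\sS$.
\qed

\section{The coefficient of the logarithm}\label{sec:integral}

It remains to prove Proposition~\ref{prop:J}. We do so by finding the behaviour
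at infinity of a Fourier transform, with the convention
$\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$.

Put $v_\pm=\eta_0|x|^{\pm1}$ and $v=\eta(x/R)|x|$, with $R$ large. Their Fourier
transforms are smooth and radial. Since $\Delta|x|^{-1}$ and $\Delta^2|x|$ are
$-4\pi$ and $-8\pi$ times the Dirac measure, we have as $|q|\to\infty$
\begin{equation}\label{eq:tails}
 \hat v_-=\frac{4\pi}{|q|^2}+O(|q|^{-\infty}),\qquad
 \hat v,\ \hat v_+=-\frac{8\pi}{|q|^4}+O(|q|^{-\infty}).
\end{equation}
Define, by an absolutely convergent integral,
\[
 \Phi_1(x,y)=\frac1{(2\pi)^6}\iint
 \frac{\xi\cdot q\ \hat v(\xi)\hat v(q)}{|q|^2+|q+\xi|^2}\,
 e^{i\xi\cdot x+iq\cdot(x-y)}\,d\xi\,dq .
\]
Then $\Delta\Phi_1=\nabla v(x)\cdot(\nabla v)(x-y)$. So
$\Phi_1(x,y)+\Phi_1(y,x)$ differs from $\Phi$ by a function that is harmonic
where $|x|,|y|,|x-y|<R$. Substituting $w=x-y$, we see that this difference
contributes a smooth function to $\cJ$ near $0$. We may therefore replace $\Phi$
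by $\Phi_1(x,y)+\Phi_1(y,x)$. Then
$\hat\cJ(\xi)=(2\pi)^{-3}\hat v(\xi)\Lambda(\xi)$, where
\begin{gather*}
 \Lambda(\xi)=\int\frac{\xi\cdot q\ \hat v(q)}{|q|^2+|q+\xi|^2}
 \big[\mu(q)+\mu(q+\xi)\big]\,dq,\qquad
 \mu=\hat v_--\tfrac14|\xi|^2\hat v_+ .
\end{gather*}
The function $\Lambda$ is radial. Write $\xi=\kappa e$ with $|e|=1$, and put
\[
 A=|q|^2,\quad B=|q+e|^2,\quad S=A+B,\quad
 W=\frac2A+\frac1{A^2}+\frac2B+\frac1{B^2}.
\]
For integrands containing $A^{-a}B^{-b}$ with integers $a,b\geq0$, let
$\fp\int$ denote the value obtained by analytic continuation in $a$ and $b$.
This is well defined, because the distribution $|q|^{-2a}$ on $\R^3$ has poles
only at $2a=3,5,\dots$. At other values of $a$ it is homogeneous of degree
$-2a$.

\begin{lemma}\label{lem:regions}
As $\kappa\to\infty$ there is an asymptotic expansion
\[
 \Lambda\sim-16\pi^2\Lambda_0\,\kappa^{-3}+\sum_{j\geq-1}c_j\kappa^{-2j},\qquad
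 \Lambda_0=\fp\int\frac{e\cdot q}{SA^2}\,W\,dq .
\]
\end{lemma}

\begin{proof}
Use a fixed smooth partition of unity in $q/\kappa$ to split the integral into
a part near $q=0$, a part near $q=-\xi$, and the rest. Wherever the argument of
$\hat v$ or $\hat v_\pm$ has length at least a fixed multiple of $\kappa$,
replace the function by its power in \eqref{eq:tails}. The error is
$O(\kappa^{-\infty})$.

After a shift in the second part, the first two parts become finite sums of
terms $\kappa^{2i}\int\gamma(q)\varphi(q/\kappa)\,dq$. Here $i\leq1$ is an
integer, $\varphi\in C_c^\infty(\R^3)$ does not depend on $\kappa$, and $\gamma$
is $1$ or a product of the functions $\hat v,\hat v_\pm$. In each case
$\gamma=c|q|^{-2a}+\gamma_0$ with an integer $a\geq0$, where $\gamma_0$ is an
even distribution which is the sum of a compactly supported distribution and a
rapidly decreasing function. Taylor's formula for $\varphi$ gives the moment
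expansion (compare \cite{EK})
\[
 \langle\gamma_0,\varphi(\cdot/\kappa)\rangle\sim\sum_\beta
 \frac{\partial^\beta\varphi(0)}{\beta!}\,
 \langle\gamma_0,q^\beta\rangle\,\kappa^{-|\beta|}.
\]
Only even $|\beta|$ occur, since $\gamma_0$ is even.

The terms $c|q|^{-2a}$, together with the third part, add up to the finite part
of the integral in which all functions are replaced by their powers. By
homogeneity this is $(-8\pi)(2\pi)\Lambda_0\kappa^{-3}$.
\end{proof}

\begin{lemma}\label{lem:value}
$\Lambda_0=-8\pi^2/3$.
\end{lemma}

\begin{proof}
For $0<a,b<\frac32$ with $a+b>\frac32$, the composition formula for Riesz
potentials \cite[Section 5.10]{LL} reads
\[
 \int\frac{dq}{A^aB^b}=\pi^{3/2}\,
 \frac{\Gamma(\frac32-a)\Gamma(\frac32-b)\Gamma(a+b-\frac32)}
 {\Gamma(a)\Gamma(b)\Gamma(3-a-b)} .
\]
So $\fp\int A^{-a}B^{-b}dq=0$ for integers $a,b\geq0$ with $a+b\geq3$. Now
$2e\cdot q=S-(2A+1)$, and
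\[
 \frac WS=\frac2{SA^2}+\frac2{AB}+\frac1{AB^2}-\frac1{A^2B}.
\]
In $\Lambda_0$, all terms without $S$ in the denominator therefore vanish. This
leaves
\begin{equation}\label{eq:L0}
 \Lambda_0=-2T(3)-T(4),\qquad T(a)=\fp\int\frac{dq}{A^aS}.
\end{equation}
We have $S=1+2e\cdot q+2|q|^2$. Integration over the angles gives, with
$\sigma=2-2a\in(-1,0)$,
\[
 T(a)=\pi\int_0^\infty\tau^{\sigma-1}
 \log\frac{|1+(1+i)\tau|^2}{|1-(1+i)\tau|^2}\,d\tau .
\]
For $|\arg c|<\pi$ one has
$\int_0^\infty\tau^{\sigma-1}\log(1+c\tau)\,d\tau
=\pi c^{-\sigma}/(\sigma\sin\pi\sigma)$. Using this with
$c=\sqrt2e^{\pm i\pi/4}$ and $c=\sqrt2e^{\pm3i\pi/4}$, we get
\[
 T(a)=\frac{2\pi^2\,2^{-\sigma/2}}{\sigma\sin\pi\sigma}
 \Big(\cos\frac{\pi\sigma}4-\cos\frac{3\pi\sigma}4\Big)
 =\frac{2\pi^2\,2^{-\sigma/2}\sin(\pi\sigma/4)}{\sigma\cos(\pi\sigma/2)} .
\]
Continuation to $\sigma=-4$ and $\sigma=-6$ gives $T(3)=0$ and
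$T(4)=8\pi^2/3$. Now use \eqref{eq:L0}.
\end{proof}

\begin{center}Proof of Proposition~\ref{prop:J}.\end{center}

By \eqref{eq:tails} and the two lemmas,
\[
 \hat\cJ(\xi)\sim16\Lambda_0|\xi|^{-7}+\sum_{j\geq1}c_j'|\xi|^{-2j},
 \qquad16\Lambda_0=-\frac{128\pi^2}3 .
\]
For $\xi\neq0$, the function $|\xi|^{-2j}$ is a multiple of the Fourier
transform of $r^{2j-3}$. Since $\Delta^3(r^4\log r)=120r^{-2}$, and $r^{-2}$ has
Fourier transform $2\pi^2/|\xi|$, the Fourier transform of $r^4\log r$ equals
$-240\pi^2|\xi|^{-7}$ for $\xi\neq0$. Note that
$\frac{128}3=\frac8{45}\cdot240$.

Thus for every $n$ we can subtract from $\cJ-\frac8{45}r^4\log r$ a finite
combination of $r^{-1},r,r^3,\dots$ so that the Fourier transform of the
difference is $O(|\xi|^{-n-4})$ at infinity. This difference is of class $C^n$.
As $n$ is arbitrary, Taylor's formula shows that
$\cJ-\frac8{45}r^4\log r\in r^{-1}\sS$. \qed

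\end{document}
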